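\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Ld}{L_{\Delta}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dz}{\,\mathrm{d}z}

\title[Schauder estimate for the logarithmic Laplacian]{A short proof of the Schauder estimate and Harnack inequality for the logarithmic Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary, self-contained proof of the interior H\"older estimate of Biswas, Roy, Sen and Sharma for the logarithmic Laplacian. It consists in evaluating the equation for an increment of the solution at a single point. The argument works in every dimension, needs no boundedness of the solution, and yields the optimal modulus of continuity $t^\kappa/|\log t|$ for $\kappa$-H\"older data. We also recover their Harnack inequality with the same tools.
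\end{abstract}

\maketitle

\section{Introduction}
This note concerns interior regularity for the logarithmic Laplacian
\begin{equation}\label{E1.1}
\Ld u(x)=\int_{\Rn}\bigl(u(x)\mathbf 1_{B_1}(z)-u(x+z)\bigr)K(z)\dz+\rho_n u(x),\qquad K(z)=\frac{c_n}{|z|^n},
\end{equation}
the operator with Fourier symbol $2\log|\xi|$. The constants are
$$c_n=\pi^{-\frac n2}\Gamma\bigl(\tfrac n2\bigr)=\frac{2}{|\mathbb S^{n-1}|},\qquad \rho_n=2\log2+\frac{\Gamma'}{\Gamma}\bigl(\tfrac n2\bigr)+\Gamma'(1).$$
Neither the value nor the sign of $\rho_n$ will matter. Let $\Omega\subset\Rn$ be open and consider
\begin{equation}\label{E1.2}
\Ld u=f\quad\text{in }\Omega .
\end{equation}
We use the two norms
$$\norm{u}_{L^1_0}=\int_{\Rn}\frac{|u(y)|}{(1+|y|)^{n}}\dy,\qquad \norm{u}_{*}=\int_{\Rn}\frac{|u(y)|}{(1+|y|)^{n+1}}\dy,$$
and write $L^1_0(\Rn)$ for the space on which the first is finite. Clearly
\begin{equation}\label{E1.3}
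\norm{u}_*\le \norm{u}_{L^1_0}\qquad\text{and}\qquad \norm{u}_*\le C(n)\norm{u}_{L^\infty(\Rn)}.
\end{equation}
A \emph{weak solution} of \eqref{E1.2} is a function $u\in L^1_0(\Rn)$ such that $\cE(u,\phi)=\int_\Omega f\phi\dx$ for every $\phi\in C_c^\infty(\Omega)$, where
\begin{align*}
\cE(u,\phi)&=\frac12\iint_{|x-y|\le1}(u(x)-u(y))(\phi(x)-\phi(y))K(x-y)\dx\dy\\
&\quad-\iint_{|x-y|>1}u(x)\phi(y)K(x-y)\dx\dy+\rho_n\int_{\Rn}u\phi\dx .
\end{align*}
These integrals converge absolutely. This is the definition of \cite{BRSS}, except that we do not require $u$ to have finite energy in $\Omega$.

Chen and Weth \cite{CW19} introduced $\Ld$ as the derivative of $(-\Delta)^s$ at $s=0$. For bounded $f$, a logarithmic modulus of continuity follows from the work of Kassmann and Mimica \cite{KM17}; see \cite{JKW} for more general weakly singular kernels. Feulefack and Jarohs \cite{FJ23} proved that smooth data give smooth solutions, and Chang-Lara and Salda\~na \cite{CLS24} obtained classical solutions in log-H\"older spaces. H\"older data were treated by Biswas, Roy, Sen and Sharma \cite{BRSS}. Our purpose is to give a short proof of their result, in the following stronger form.

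\begin{thm}[H\"older regularity with a logarithmic gain]\label{T1.1}
Let $n\ge1$, $\kappa\in(0,1)$ and $f\in C^{0,\kappa}(\bar\Omega)$. Every weak solution $u$ of \eqref{E1.2} has a representative that is continuous in $\Omega$, and for each $\Omega_1\Subset\Omega$,
\begin{equation}\label{E1.4}
|u(x)-u(y)|\le C\bigl(\norm{u}_*+[f]_{C^\kappa(\Omega)}\bigr)\frac{|x-y|^\kappa}{1+\bigl|\log|x-y|\bigr|}\qquad\text{for all distinct }x,y\in\Omega_1 .
\end{equation}
The constant $C$ depends only on $n$, $\kappa$, $\Omega_1$ and $\dist(\Omega_1,\partial\Omega)$.
\end{thm}

Dropping the denominator and using the second bound in \eqref{E1.3}, we obtain
$$[u]_{C^\kappa(\Omega_1)}\le C\bigl(\norm{u}_{L^\infty(\Rn)}+[f]_{C^\kappa(\Omega)}\bigr),$$
which is \cite[Theorem~1.1]{BRSS}. The first bound in \eqref{E1.3} gives \cite[Theorem~1.2]{BRSS}, where the denominator is $|\log|x-y||^\beta$ for some $\beta\in(0,1)$. Both results are stated there for $n\ge2$ and for solutions bounded at least in $\Omega$. The modulus in \eqref{E1.4} cannot be improved (Remark~\ref{R3.2}).

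The proof in \cite{BRSS} takes continuity from \cite{KM17}, passes to viscosity solutions, and raises the H\"older exponent in stages by the doubling of variables of Ishii and Lions \cite{IL90}. The logarithm then comes from a second use of \cite{KM17} and a dyadic summation. We need none of these steps, and we quote no regularity theorem. Capping $K$ at its value on $\partial B_r$ splits $\Ld$ into three parts: an operator of range $r$ with nonnegative kernel, multiplication by roughly $2|\log r|$, and convolution with a Lipschitz function. We evaluate this splitting at a weighted maximum of the increment $u(\cdot+h)-u$. There the second part absorbs the first, and the third is $O(|h|)$ however rough $u$ may be.

The ingredients have precedents. Cutting the kernel at a small radius to create a large zeroth-order coefficient is the $\delta$-decomposition of Feulefack, Jarohs and Weth \cite{FJW22}. Maximizing a function against a power of the distance to a sphere is a classical device, found for instance in the proof of the Harnack inequality of Caffarelli and Silvestre \cite{CS09}. Moving an increment onto the far part of the kernel is also standard; see \cite{CS09} and \cite[Lemma~3.2]{BRSS}. Closest to our Lemma~\ref{L2.2} is a recent argument of Sen \cite[Section~3]{Sen}, who combines such a weighted maximum with a large zeroth-order coefficient to bound the supremum of a nonnegative solution of \eqref{E1.2}. What we add is that this kind of supremum bound already contains the sharp Schauder estimate. One has to keep the cancellation in the convolution term and let the radius shrink with $|h|$.

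The same lemma gives one half of the Harnack inequality, so we include that result as well.

\begin{thm}[Harnack inequality]\label{T1.2}
Let $n\ge1$, $R>0$ and $f\in L^\infty(B_{4R})$. If $u$ is a weak solution of $\Ld u=f$ in $B_{4R}$ and $u\ge0$ in $B_{4R}$, then $u$ has a representative that is continuous in $B_{4R}$, and
$$\sup_{B_R}u\le C(n,R)\Bigl(\inf_{B_R}u+\norm{f}_{L^\infty(B_{4R})}+\int_{B_{4R}^c}\frac{u_-(z)}{|z|^n}\dz\Bigr).$$
\end{thm}

The choice $R=r/4$ gives \cite[Theorem~1.3]{BRSS}. We claim little novelty for this part: the weak Harnack half is the touching argument of \cite[Theorem~4.1]{BRSS} (see also \cite[Section~3.3]{FRRO}), and the other half is essentially that of \cite{Sen}. For solutions that are nonnegative in all of $\Rn$, Sen also covers $n=1$ and shows that the constant is uniform over small balls.

Section~\ref{Prelim} contains the splitting and the maximum point lemma. Theorem~\ref{T1.1} is proved in Section~\ref{Holder}, and Theorem~\ref{T1.2} in Section~\ref{Harnack}.

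\section{Kernel splitting and preliminary results}\label{Prelim}
We first reduce to smooth functions. For $0<\eps<1$, let $\eta_\eps\geq0$ be the standard mollifier supported in $\bar B_\eps$, and put $u_\eps=u*\eta_\eps$.

\begin{lem}\label{L2.1}
If $u\in L^1_0(\Rn)$, then $\norm{u_\eps}_{L^1_0}\le2^n\norm{u}_{L^1_0}$ and $\norm{u_\eps}_*\le2^{n+1}\norm{u}_*$. If moreover $u$ is a weak solution of \eqref{E1.2}, then $\Ld u_\eps(x)=f*\eta_\eps(x)$ whenever $\bar B_\eps(x)\subset\Omega$.
\end{lem}

\begin{proof}
A shift of length at most $1$ changes $1+|y|$ by a factor of at most $2$, which gives the norm bounds. Every $\phi\in C_c^\infty(\Rn)$ satisfies
$$\int_{\Rn}|\phi(y)\mathbf 1_{B_1}(z)-\phi(y+z)|K(z)\dz\le C_\phi(1+|y|)^{-n}.$$
Hence Fubini's theorem and the evenness of $K$ give $\cE(u,\phi)=\int u\,\Ld\phi$. For $\phi=\eta_\eps(x-\cdot)$ they also give $\int u\,\Ld\phi=\Ld u_\eps(x)$, while $\int f\phi=f*\eta_\eps(x)$.
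\end{proof}

For $0<r\le1$ define
$$K_r(z)=\frac{c_n}{\max\{|z|,r\}^{n}},\qquad \lambda_r=\rho_n+\int_{B_1}K_r\dz=\rho_n+\frac2n+2|\log r| .$$
Writing $K=(K-K_r)+K_r$ in \eqref{E1.1}, we get for $v\in C^1(\Rn)\cap L^1_0(\Rn)$ the identity
\begin{equation}\label{split}
\Ld v(x)+K_r*v(x)=\lambda_r v(x)+\int_{B_r}\bigl(v(x)-v(x+z)\bigr)(K-K_r)(z)\dz ,
\end{equation}
in which
\begin{equation}\label{moment}
0\le K-K_r\le K\qquad\text{and}\qquad\int_{B_r}|z|K(z)\dz=2r .
\end{equation}
Let $|x|\le R$ and $y\in\Rn$. Then
$$\frac{r}{2+R}\,(1+|y|)\le\max\{|x-y|,r\}\le(1+R)(1+|y|),$$
the first inequality because $1+|y|\le1+R+|x-y|$. Thus, with $C=C(n,R)$,
\begin{equation}\label{size}
C^{-1}(1+|y|)^{-n}\le K_r(x-y)\le Cr^{-n}(1+|y|)^{-n}.
\end{equation}
The function $K_r$ is Lipschitz with $|\nabla K_r(z)|\le nc_n\max\{|z|,r\}^{-n-1}$ a.e. So in the same way $|\nabla K_r(x-y)|\le Cr^{-n-1}(1+|y|)^{-n-1}$, and therefore
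\begin{equation}\label{lip}
|K_r*v(x)-K_r*v(x')|\le Cr^{-n-1}|x-x'|\norm{v}_*\qquad\text{for }x,x'\in B_R,\ v\in L^1_0(\Rn).
\end{equation}

The next lemma is the heart of the proof. From here on we set
$$m=2n+2,\qquad \sigma=e^{-2-|\rho_n|}.$$

\begin{lem}\label{L2.2}
Let $v\in C^1(\Rn)\cap L^1_0(\Rn)$, $x_0\in\Rn$ and $0<s\le\sigma$. Then there are $\xi\in B_{ms}(x_0)$ and $r\in(0,s]$ such that
$$|\log s|\,|v(x_0)|\le|\Ld v(\xi)|+\Bigl(\frac rs\Bigr)^{n+1}|K_r*v(\xi)| .$$
\end{lem}

\begin{proof}
We may assume $v(x_0)\ne0$. Let $d(x)=(s-|x-x_0|/m)_+$. The function $d^{\,n+1}|v|$ attains a positive maximum over $\Rn$ at some $\xi\in B_{ms}(x_0)$. Put $r=d(\xi)\in(0,s]$. Replacing $v$ by $-v$ if necessary, assume $v(\xi)>0$. Comparing $\xi$ with $x_0$ gives
\begin{equation}\label{centre}
|v(x_0)|\le(r/s)^{n+1}v(\xi).
\end{equation}
Next compare $\xi$ with $\xi+z$, where $t=|z|/r<1$. We have $d(\xi+z)\ge r(1-t/m)$, and Bernoulli's inequality gives $(1-t/m)^{n+1}\ge1-t/2\ge(1+t)^{-1}$. Hence $v(\xi+z)\le(1+t)v(\xi)$, that is,
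$$v(\xi)-v(\xi+z)\ge-\frac{|z|}{r}\,v(\xi)\qquad\text{for }z\in B_r .$$
Insert this in \eqref{split} and use \eqref{moment}. Since $r\le s\le\sigma$, we obtain
$$\Ld v(\xi)+K_r*v(\xi)\ge(\lambda_r-2)\,v(\xi)\ge|\log s|\,v(\xi).$$
Now multiply by $(r/s)^{n+1}\le1$ and apply \eqref{centre}.
\end{proof}

\section{H\"older regularity with a logarithmic gain}\label{Holder}
Applied to an increment, Lemma~\ref{L2.2} gives an estimate with a free parameter $s$.

\begin{prop}\label{P3.1}
Let $u$ be a weak solution of \eqref{E1.2}. Suppose that $|f(x)-f(y)|\le\omega(|x-y|)$ for $x,y\in\Omega$, where $\omega:[0,\infty)\to[0,\infty)$ is nondecreasing (possibly constant). Then $u$ has a representative that is continuous in $\Omega$. If $\Omega_1\Subset\Omega$ is contained in $B_R$ and $s_0=\min\{\sigma,\dist(\Omega_1,\partial\Omega)/(2m)\}$, then
\begin{equation}\label{E3.1}
|\log s|\,|u(x)-u(y)|\le\omega(|x-y|)+C(n,R)\,\frac{|x-y|}{s^{n+1}}\norm{u}_*
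\end{equation}
for all $x,y\in\Omega_1$ and $0<s\le s_0$.
\end{prop}

\begin{proof}
Let $h=y-x$, $0<\eps<s_0$ and $v=u_\eps(\cdot+h)-u_\eps$. If $\xi\in B_{ms}(x)$, then $\xi+h\in B_{ms}(y)$. Both points therefore lie in $B_{R+m}$, and the closed balls of radius $\eps$ around them lie in $\Omega$. By Lemma~\ref{L2.1} and \eqref{lip}, for every $r\in(0,s]$,
\begin{align*}
|\Ld v(\xi)|&=|f*\eta_\eps(\xi+h)-f*\eta_\eps(\xi)|\le\omega(|h|),\\
|K_r*v(\xi)|&=|K_r*u_\eps(\xi+h)-K_r*u_\eps(\xi)|\le Cr^{-n-1}|h|\norm{u}_* .
\end{align*}
Apply Lemma~\ref{L2.2} with $x_0=x$. The powers of $r$ cancel, and we get \eqref{E3.1} with $u_\eps$ on the left. Letting $\eps\to0$ gives \eqref{E3.1} whenever $x,y\in\Omega_1$ are Lebesgue points of $u$.

For such points with $|x-y|\le s^{n+1}$, it follows that $|u(x)-u(y)|\le(\omega(1)+C\norm{u}_*)/|\log s|$. So $u$ is uniformly continuous on its Lebesgue points in each $\Omega_1\Subset\Omega$, and hence has a continuous representative in $\Omega$. For this representative every point of $\Omega$ is a Lebesgue point.
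\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.1}]
Choose $R\ge1$ with $\Omega_1\subset B_R$, and let $t=|x-y|\in(0,2R)$. Apply Proposition~\ref{P3.1} with $\omega(t)=[f]_{C^\kappa(\Omega)}t^\kappa$ and
$$s=s_0\Bigl(\frac{t}{2R}\Bigr)^{\frac{1-\kappa}{n+1}} .$$
Then
$$\frac{t}{s^{n+1}}=\frac{(2R)^{1-\kappa}}{s_0^{n+1}}\,t^\kappa\qquad\text{and}\qquad|\log s|\ge2+\frac{1-\kappa}{n+1}\log\frac{2R}{t}\ge c\,(1+|\log t|),$$
with $c=c(n,\kappa,R)>0$. Thus \eqref{E3.1} yields \eqref{E1.4}.
\end{proof}

The following two remarks are not used elsewhere.

\begin{rem}[Optimality]\label{R3.2}
Let $\Omega=B_2$ and $\Omega_1=B_1$. Fix $\chi\in C_c^\infty(B_2)$ with $\chi=1$ in $B_1$, and for real $N\ge2$ put $u_N(x)=\chi(x)\sin(Nx_1)$ and $f_N=\Ld u_N$. By \eqref{split} with $r=1/N$, every $v\in C_c^\infty(B_2)$ satisfies
$$\norm{\Ld v}_{L^\infty(B_2)}\le2N^{-1}\norm{\nabla v}_\infty+C\log N\norm{v}_\infty .$$
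Applying this to $u_N$ and its first derivatives gives $|f_N|\le C\log N$ and $|\nabla f_N|\le CN\log N$ in $B_2$. Hence $[f_N]_{C^\kappa(B_2)}\le CN^\kappa\log N$. On the other hand, $\norm{u_N}_*\le C$ and $u_N(te_1)-u_N(0)=1$ for $t=\pi/(2N)$. So any modulus for which \eqref{E1.4} holds is at least $c\,t^\kappa/|\log t|$ for small $t$.
\end{rem}

\begin{rem}[Other kernels and potentials]\label{R3.3}
The proof also applies to weak solutions for the kernels considered in \cite{BRSS}, namely even $K\in C^1(\Rn\setminus\{0\})$ with
$$\Lambda^{-1}|z|^{-n}\le K(z)\le\Lambda|z|^{-n},\qquad|\nabla K(z)|\le\Lambda|z|^{-n-1}.$$
Take $K_r=\min\{K,\Lambda r^{-n}\}$. This function equals $K$ outside $B_r$ and is constant on the ball of radius $\Lambda^{-2/n}r$. So \eqref{split}, \eqref{size} and \eqref{lip} persist, the integral in \eqref{moment} is at most $Cr$, and $\lambda_r\ge c|\log r|-C$. Lemma~\ref{L2.2} then holds with a smaller $\sigma$ and with a constant multiple of $|\log s|$ on the left, which affects only the constants afterwards.

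If $u$ is bounded in $\Omega$, one may also add to the operator a potential $\rho\in C^{0,\kappa}(\bar\Omega)$ of any sign. Proposition~\ref{P3.1} with right-hand side $f-\rho u$ shows that $u$ is continuous. Lemma~\ref{L2.2} holds for $\Ld+\rho$ on balls in $\Omega$, with $\sigma$ depending on $\norm{\rho}_\infty$. In the proof of Proposition~\ref{P3.1}, $(\Ld+\rho)v$ converges uniformly on $B_{ms}(x)$, as $\eps\to0$, to
$$f(\cdot+h)-f-\bigl(\rho(\cdot+h)-\rho\bigr)u(\cdot+h).$$
Hence \eqref{E1.4} holds with $[f]_{C^\kappa(\Omega)}+[\rho]_{C^\kappa(\Omega)}\norm{u}_{L^\infty(\Omega)}$ in place of $[f]_{C^\kappa(\Omega)}$, and with $C$ depending also on $\norm{\rho}_\infty$.
\end{rem}

\section{Harnack inequality}\label{Harnack}
We prove the two halves for smooth functions and then mollify. In this section $C$ depends only on $n$ and $R$.

\begin{lem}\label{L4.1}
Let $v\in C^1(\Rn)\cap L^1_0(\Rn)$ satisfy $v\ge0$ and $|\Ld v|\le F$ in $B_{3R}$, for a constant $F$. Then
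$$\sup_{B_R}v\le C\bigl(\norm{v}_{L^1_0}+F\bigr)\qquad\text{and}\qquad\norm{v}_{L^1_0}\le C\Bigl(\inf_{B_R}v+F+\norm{v_-}_{L^1_0}\Bigr).$$
\end{lem}

\begin{proof}
Fix $s=\min\{\sigma,R/m\}$. For $x_0\in B_R$, the point $\xi$ of Lemma~\ref{L2.2} lies in $B_{2R}$. That lemma and \eqref{size} give $|\log s|\,v(x_0)\le F+Cs^{-n}\norm{v}_{L^1_0}$, which proves the first estimate.

For the second, let $\varphi(x)=(2-|x|/R)_+$, and let $t$ be the largest number such that $t\varphi\le v$ in $\bar B_{2R}$. Then $0\le t\le\inf_{B_R}v$, and by compactness $t\varphi(x)=v(x)$ at some $x\in\bar B_{2R}$. Since $t\varphi\le v$ throughout $B_{3R}$, we have
$$0\le v(x)\le2t\qquad\text{and}\qquad v(x)-v(x+z)\le\frac{t|z|}{R}\quad\text{for }z\in B_s .$$
Now \eqref{size}, \eqref{split} and \eqref{moment}, all with $r=s$, give
$$C^{-1}\norm{v_+}_{L^1_0}-C\norm{v_-}_{L^1_0}\le K_s*v(x)\le F+2t|\lambda_s|+\frac{2ts}{R}\le F+C\inf_{B_R}v .$$
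The second estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.2}]
Let $F=\norm{f}_{L^\infty(B_{4R})}$. After changing $f$ on a null set, Proposition~\ref{P3.1} applies with $\omega\equiv2F$. So we may take $u$ continuous in $B_{4R}$, and then $u_\eps\to u$ uniformly in $B_R$. For $\eps<\min\{1,R\}$, Lemma~\ref{L2.1} shows that $v=u_\eps$ satisfies the hypotheses of Lemma~\ref{L4.1}. Moreover $v_-\le u_-*\eta_\eps$, so
$$\norm{v_-}_{L^1_0}\le2^n\norm{u_-}_{L^1_0}\le2^n\int_{B_{4R}^c}\frac{u_-(z)}{|z|^n}\dz .$$
Combine the two estimates of Lemma~\ref{L4.1} and let $\eps\to0$.
\end{proof}

\end{document}
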